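\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\def\sH{{\mathfrak H}} \def\sD{{\mathfrak D}} \def\sL{{\mathfrak L}}
\def\sN{{\mathfrak N}} \def\sS{{\mathfrak S}} \def\sK{{\mathfrak K}}
\def\cA{{\mathcal A}} \def\cF{{\mathcal F}} \def\cL{{\mathcal L}} \def\cR{{\mathcal R}}
\def\dR{{\mathbb R}} \def\dZ{{\mathbb Z}}
\def\ran{{\rm ran\,}} \def\cran{{\rm \overline{ran}\,}} \def\dom{{\rm dom\,}}
\def\tr{{\rm tr\,}} \def\RE{{\rm Re\,}} \def\IM{{\rm Im\,}}
\def\half{{\frac{1}{2}}} \def\uphar{{\upharpoonright\,}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[The Kato problem and the characteristic function]
{The Kato square root problem and the characteristic function}
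\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every maximal accretive operator $B$ and every $\gamma\in(0,1)$ we show that $\dom B^\gamma\subseteq\dom B^{*\gamma}$ if and only if an explicit Volterra operator, built from the characteristic function of $B$, is bounded. It follows that $\dom B^\half\ne\dom B^{*\half}$ whenever the defect numbers differ. For equal finite defect numbers the two domains coincide exactly under Frostman's condition. Examples show that the Lions--Kato criterion fails without sectoriality and that the Matsaev ideal is the exact threshold.
\end{abstract}
\maketitle

\section{Introduction}

Let $B$ be a maximal accretive ($m$-accretive) operator in a separable complex Hilbert space $\sH$. Kato \cite{Kato1961} proved the following facts about the fractional powers of $B$ and $B^*$:
\begin{itemize}
\item $\dom B^\gamma=\dom B^{*\gamma}$ for $0<\gamma<\half$, whereas this may fail for $\gamma>\half$;
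\item $\dom B^\half\cap\dom B^{*\half}$ is a core of both square roots.
\end{itemize}
He asked whether one always has
\begin{equation}\label{kato}
\dom B^\half=\dom B^{*\half}.
\end{equation}
Lions \cite{Lions} showed that \eqref{kato} fails for $d/dx$ on the half-line, and McIntosh \cite{McI} found an $m$-sectorial counterexample. For elliptic operators in divergence form \eqref{kato} is true \cite{AHLMT}. In the abstract setting it remains to say which operators satisfy \eqref{kato}. For sectorial operators there is the following classical criterion.

\begin{theorem}[\cite{Lions,Kato1962}]\label{LK}
An $m$-sectorial operator $B$ with closed form ${\mathfrak b}$ satisfies \eqref{kato} if and only if both $\dom B^\half$ and $\dom B^{*\half}$ are contained in $\dom{\mathfrak b}$.
\end{theorem}

Auscher, McIntosh and Nahmod \cite{AMN} related the sectorial case to the boundedness of an $H^\infty$ functional calculus. Using this link and a theorem of Kalton \cite{Kalton}, Chill and Kr\'ol \cite{CK} proved that \eqref{kato} is stable when the imaginary part of ${\mathfrak b}$ is perturbed by an operator of the Matsaev ideal $\sS_\omega$, and that this ideal cannot be enlarged.

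For non-sectorial boundedly invertible $B$, criteria were given by Gomilko (see the account in \cite[Section 1]{Arl}) and by Arlinski\u{\i} \cite[Theorem 4.8]{Arl}. They are stated in terms of the square root itself. For instance, \eqref{kato} holds if and only if $\pm1$ are regular points of $i(\RE B^{-\half})^{-1}\IM B^{-\half}$. From this Arlinski\u{\i} derived an abstract version of the example of Lions.

\begin{theorem}[{\cite[Theorem 5.1]{Arl}}]\label{Arl}
If $B=i\cA$ is $m$-accretive and $\cA$ is maximal symmetric but not selfadjoint, then \eqref{kato} fails.
\end{theorem}

He also constructed $m$-sectorial operators which violate \eqref{kato} and have $\dom B\cap\dom B^*=\{0\}$ \cite[Theorem 5.6]{Arl}.

We give a criterion which applies to all $m$-accretive operators and all exponents, and which involves no fractional powers of operators other than a defect operator. Let $\Theta$ be the characteristic function of the Cayley transform of $B$, transferred to the right half-plane, and put $\Delta(t)=(I-\Theta(t)^*\Theta(t))^\half$. We prove the following.
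\begin{enumerate}
\item[({\bf a})] For $0<\gamma<1$, the inclusion $\dom B^\gamma\subseteq\dom B^{*\gamma}$ holds if and only if the operator
\begin{equation}\label{V}
(V_\gamma f)(t)=\Delta(t)\int_1^t\Bigl(\frac ts\Bigr)^{\gamma-\half}\Delta(s)f(s)\,\frac{ds}s
\end{equation}
is bounded in $L^2([1,\infty),dt/t)$ (Theorem \ref{main}).
\item[({\bf b})] Equality \eqref{kato} fails whenever the two defect numbers of the Cayley transform differ (Theorem \ref{unequal}). Theorem \ref{Arl} is the case in which one of them is zero.
\item[({\bf c})] If the defect numbers are finite and equal, then \eqref{kato} holds if and only if $\det\Theta$ satisfies Frostman's condition at infinity (Theorem \ref{finite}). For a Blaschke product this condition reads
\[
\sum_k\frac{\RE\lambda_k}{1+|\lambda_k|}<\infty,
\]
where $\lambda_k$ are the eigenvalues of $B$. In fact the problem is solved for all $\gamma\in[\half,1)$ as soon as one defect number is finite.
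\item[({\bf d})] For $\dom B^\half\subseteq\dom B^{*\half}$ it is necessary that $\cF=\int_1^\infty\Delta(t)^2\,dt/t$ be bounded, and sufficient that $\cF\in\sS_\omega$ (Theorem \ref{frost}). The ideal $\sS_\omega$ is optimal here, and Theorem \ref{LK} does not extend to non-sectorial operators (Theorem \ref{sharp}).
\item[({\bf e})] There are $m$-sectorial operators of arbitrarily small semi-angle, with or without property \eqref{kato}, such that $\dom B^\gamma\cap\dom B^{*\gamma}=\{0\}$ for all $\gamma\in(\half,1]$ (Theorem \ref{trivial}). This range of $\gamma$ is the largest possible.
\end{enumerate}

{\bf Notations.}
For a contraction $T$ we write $D_T=(I-T^*T)^\half$ and $\sD_T=\cran D_T$. The singular numbers of a compact operator $X$ are $s_1(X)\ge s_2(X)\ge\dots$, and $X\in\sS_\omega$ means that $\sum_k s_k(X)/k<\infty$. For a Hilbert space $\sK$ we put $\cL^2(\sK)=L^2([1,\infty),dt/t;\sK)$. The letter $c$ denotes constants that do not depend on the vectors involved. Throughout, $0<\gamma<1$ and $\beta:=\gamma-\half$, unless another range is indicated.

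\section{Maximal accretive operators and characteristic functions}

Let $B$ be $m$-accretive. For $t>0$ put
\[
R_t=(B+tI)^{-1},\qquad T_t=(tI-B)R_t=I-2BR_t,\qquad T=T_1 .
\]
The operators $tR_t$, $BR_t$ and $T_t$ are contractions. By a theorem of Lions \cite{Lions}, $\dom B^\gamma$ is the real interpolation space $(\sH,\dom B)_{\gamma,2}$. We use this in its resolvent form (see \cite[Chapters 3 and 4]{Lunardi}): a vector $u$ belongs to $\dom B^\gamma$ if and only if
\begin{equation}\label{norm}
\|u\|_\gamma^2:=\|u\|^2+\int_1^\infty t^{2\gamma}\|BR_tu\|^2\,\frac{dt}t<\infty,
\end{equation}
and $\|\cdot\|_\gamma$ is equivalent to the graph norm of $B^\gamma$.

We call $n=\dim\sD_T$ and $n_*=\dim\sD_{T^*}$ the \emph{defect numbers} of $B$. The characteristic function of $T$ is
\[
\Theta_T(z)=\bigl(-T+zD_{T^*}(I-zT^*)^{-1}D_T\bigr)\uphar\sD_T,\qquad|z|<1 .
\]
Its values are contractions from $\sD_T$ to $\sD_{T^*}$. Moreover \cite[Section VI.1]{SF}, $\Theta_{T^*}(z)=\Theta_T(\bar z)^*$ and
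\begin{equation}\label{SF}
\|e\|^2-\|\Theta_T(z)e\|^2=(1-|z|^2)\|(I-zT^*)^{-1}D_Te\|^2,\qquad e\in\sD_T.
\end{equation}
For $\RE\lambda>0$ and $t>0$ set
\[
\Theta(\lambda)=\Theta_T\Bigl(\frac{1-\lambda}{1+\lambda}\Bigr),\qquad
\Delta(t)=\bigl(I-\Theta(t)^*\Theta(t)\bigr)^\half .
\]
Passing from $B$ to $B^*$ interchanges $n$ and $n_*$ and replaces $\Delta(t)$ by $\Delta_*(t)=(I-\Theta(t)\Theta(t)^*)^\half$.

Define $\Gamma:\dom B\to\sD_T$ and $C_t:\sH\to\sD_T$ by
\[
\Gamma=D_T(I+B),\qquad C_t=\sqrt t\,\Gamma R_t .
\]
Then $\ran\Gamma=\ran D_T$ and $\|\Gamma u\|^2=4\RE(Bu,u)$. We claim that
\begin{equation}\label{CC}
C_t^*C_t=I-T_t^*T_t,\qquad C_tC_t^*=\Delta(t)^2 .
\end{equation}
The first identity follows from $\|(tI+B)u\|^2-\|(tI-B)u\|^2=4t\,\RE(Bu,u)$. For the second, let $z=(1-t)/(1+t)$. Then $(I-zT)^{-1}=\frac{1+t}2(I+B)R_t$, so $C_t=\sqrt{1-z^2}\,D_T(I-zT)^{-1}$, and \eqref{SF} applies. In particular, $C_t$ and $\Delta(t)$ are contractions which depend norm-continuously on $t$.

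\section{The intersection of the domains}

\begin{proposition}\label{inter}
{\rm(1)} For all $u\in\sH$ and $t>0$,
\begin{equation}\label{point}
\bigl|\,2\|B^*R_t^*u\|-\|\Delta(t)C_tu\|\,\bigr|\le2\|BR_tu\| .
\end{equation}
Hence a vector $u\in\dom B^\gamma$ belongs to $\dom B^{*\gamma}$ if and only if the function $t\mapsto t^\gamma\Delta(t)C_tu$ is in $\cL^2(\sD_T)$.

{\rm(2)} The inclusion $\dom B\subseteq\dom B^{*\gamma}$ holds if and only if
\[
\int_1^\infty t^{2\gamma-2}\|\Delta(t)e\|^2\,dt<\infty\qquad\text{for all }e\in\ran D_T .
\]
\end{proposition}

\begin{proof}
By \eqref{CC},
\[
2B^*R_t^*=I-T_t^*=(I-T_t^*T_t)-T_t^*(I-T_t)=C_t^*C_t-2T_t^*BR_t,
\]
and $\|C_t^*C_tu\|=\|\Delta(t)C_tu\|$. This gives \eqref{point}. The rest of (1) follows from \eqref{norm}, applied to $B$ and to $B^*$.

If $u\in\dom B$, then $tR_tu=u-R_tBu$, and therefore
\begin{equation}\label{limit}
\sqrt t\,C_tu=\Gamma u-t^{-\half}C_tBu .
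\end{equation}
Thus $t^\gamma C_tu$ differs from $t^\beta\Gamma u$ by a function of norm at most $t^{\gamma-1}\|Bu\|$, which belongs to $\cL^2$. So (2) follows from (1).
\end{proof}

For $x\in\cL^2(\sH)$ put
\[
(W_\gamma x)(t)=\int_1^t\Bigl(\frac ts\Bigr)^{\beta}C_sx(s)\,\frac{ds}s .
\]
The next lemma says that the functions $t^\gamma C_tu$, $u\in\dom B^\gamma$, are essentially the same as the functions $W_\gamma x$. It rests on the representation of vectors used in the $J$-method of real interpolation.

\begin{lemma}\label{repr}
{\rm(1)} For every $u\in\dom B^\gamma$ there is $x\in\cL^2(\sH)$ such that $\|x\|\le c\|u\|_\gamma$ and $t^\gamma C_tu=(W_\gamma x)(t)$ for $t\ge2$.

{\rm(2)} Let $x\in\cL^2(\sH)$ have compact support, and put
\[
u=\int_1^\infty s^{1-\gamma}R_sx(s)\,\frac{ds}s .
\]
Then $u\in\dom B$, $\|u\|_\gamma\le c\|x\|$, and $\|t^\gamma C_tu-W_\gamma x\|_{\cL^2}\le c\|x\|$.
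\end{lemma}

\begin{proof}
(1) We have $\frac d{ds}(sR_su)=R_sBR_su$ in the graph norm of $B$. Applying $\Gamma$ and integrating, we get
\[
\sqrt t\,C_tu=C_1u+\int_1^ts^{-\beta}C_sx_1(s)\,\frac{ds}s,\qquad x_1(s):=s^\gamma BR_su .
\]
Let $x_0(s)=s^\gamma(B+sI)R_1u$ for $1\le s\le2$, and $x_0(s)=0$ for $s>2$. Then $s^{-\beta-1}C_sx_0(s)=C_1u$ on $[1,2]$. Since $\|x_1\|\le\|u\|_\gamma$ and $\|x_0\|\le c\|u\|$, the function $x=x_0+x_1$ has the required properties.

(2) The integral converges in the graph norm of $B$, and $\|u\|\le(2\gamma)^{-\half}\|x\|$. Put $k(r)=\min\{r^\gamma,r^{\gamma-1}\}$. Since $\int_0^\infty k(r)\,dr/r<\infty$, the kernel $k(t/s)$ defines a bounded operator in $L^2(dt/t)$ by Young's inequality. From $\|BR_tR_s\|\le1/\max\{t,s\}$ we obtain
\[
t^\gamma\|BR_tu\|\le\int_1^\infty k(t/s)\|x(s)\|\,\frac{ds}s .
\]
Hence $\|u\|_\gamma\le c\|x\|$.

For $s>t$ we have $\|t^\gamma s^{1-\gamma}C_tR_s\|\le(t/s)^\gamma$. For $s<t$ the identity $tR_tR_s=R_s-R_tBR_s$ gives
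\[
t^\gamma s^{1-\gamma}C_tR_s=(t/s)^\beta C_s-(t/s)^{\gamma-1}C_tBR_s .
\]
Consequently $\|t^\gamma C_tu-(W_\gamma x)(t)\|\le\int_1^\infty k(t/s)\|x(s)\|\,ds/s$, which proves the last estimate.
\end{proof}

\section{Criteria for the inclusion and the equality of the domains}

\subsection{Arbitrary defect numbers}

\begin{theorem}\label{main}
Let $B$ be $m$-accretive and $0<\gamma<1$. The following are equivalent:
\begin{enumerate}
\item[\rm(i)] $\dom B^\gamma\subseteq\dom B^{*\gamma}$;
\item[\rm(ii)] the operator $V_\gamma$ given by \eqref{V} is bounded in $\cL^2(\sD_T)$.
\end{enumerate}
In particular, \eqref{kato} holds if and only if $V_\half$ and its analogue with $\Delta_*$ in place of $\Delta$ are both bounded.
\end{theorem}

\begin{proof}
Put $(\widetilde Vx)(t)=\Delta(t)(W_\gamma x)(t)$. For compactly supported $h\in\cL^2(\sD_T)$ let
\[
g(s)=\int_s^\infty(t/s)^\beta\Delta(t)h(t)\,\frac{dt}t .
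\]
The formal adjoints of $V_\gamma$ and $\widetilde V$ send $h$ to $\Delta(s)g(s)$ and $C_s^*g(s)$, respectively. By \eqref{CC} these vectors have equal norms for every $s$. So (ii) is equivalent to the boundedness of $\widetilde V:\cL^2(\sH)\to\cL^2(\sD_T)$.

Suppose that $\widetilde V$ is bounded, and let $u\in\dom B^\gamma$. By Lemma \ref{repr}(1), the function $t^\gamma\Delta(t)C_tu$ coincides for $t\ge2$ with some $\widetilde Vx$, and it is bounded on $[1,2]$. Proposition \ref{inter}(1) gives $u\in\dom B^{*\gamma}$.

Conversely, suppose that (i) holds. The embedding is continuous by the closed graph theorem. Hence \eqref{norm} and \eqref{point} give
\[
\|t^\gamma\Delta(t)C_tu\|_{\cL^2}\le c\|u\|_\gamma,\qquad u\in\dom B^\gamma .
\]
Apply this to the vector $u$ of Lemma \ref{repr}(2). We obtain $\|\widetilde Vx\|\le c\|x\|$ for all compactly supported $x$, and hence for all $x$.
\end{proof}

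\begin{remark}
For $\gamma<\half$ the bound $\|\Delta(t)\|\le1$ gives $\|V_\gamma\|\le1/|\beta|$, and we recover Kato's theorem. For the operator of Lions, $\Delta=0$ and $\Delta_*=1$. The analogue of $V_\half$ for $B^*$ is then integration in the variable $\log t$, which is unbounded on a half-line.
\end{remark}

\begin{corollary}\label{scalar}
If $\half\le\gamma<1$ and $\int_1^\infty t^{2\gamma-2}\|\Delta(t)\|^2dt<\infty$, then $\dom B^\gamma\subseteq\dom B^{*\gamma}$.
\end{corollary}

\begin{proof}
The function $\phi(t)=t^\beta\|\Delta(t)\|$ is in $L^2([1,\infty),dt/t)$. Since $\beta\ge0$, the norm of the kernel of $V_\gamma$ does not exceed $\phi(t)\phi(s)$.
\end{proof}

Put $\cF_N=\int_1^N\Delta(t)^2\,dt/t$. We say that $\cF$ \emph{is bounded} if $\sup_N\|\cF_N\|<\infty$, and then $\cF$ denotes the strong limit of $\cF_N$. The corresponding object for $B^*$ is denoted by $\cF_*$.

We need Matsaev's theorem on triangular truncation \cite[Chapter III]{GK}. It provides an absolute constant $c$ such that, for all orthogonal projections $0=P_0\le P_1\le\dots\le P_m=I$ and all $X\in\sS_\omega$,
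\begin{equation}\label{Mats}
\Bigl\|\sum_{j=1}^m(P_j-P_{j-1})XP_{j-1}\Bigr\|\le c\sum_k\frac{s_k(X)}k .
\end{equation}

\begin{theorem}\label{frost}
Let $B$ be $m$-accretive.
\begin{enumerate}
\item $\cF$ is bounded if and only if $\RE(Bu,u)\le c(\|u\|^2+\|B^\half u\|^2)$ for all $u\in\dom B$.
\item If $\dom B^\half\subseteq\dom B^{*\half}$, then $\cF$ is bounded.
\item If $\cF\in\sS_\omega$, then $\dom B^\half\subseteq\dom B^{*\half}$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Put $K_Nx=\int_1^NC_sx(s)\,ds/s$, so that $K_NK_N^*=\cF_N$. Let $\cF$ be bounded and $u\in\dom B$. Lemma \ref{repr}(1) gives $\sqrt N\,C_Nu=K_Nx$ for $N\ge2$, with $\|x\|\le c\|u\|_\half$. Letting $N\to\infty$ and using \eqref{limit}, we get $\|\Gamma u\|\le c\|u\|_\half$, which is the stated inequality.

Conversely, assume this inequality, and let $x$ be supported in $[1,N]$. The vector $u$ of Lemma \ref{repr}(2) satisfies $\Gamma u=K_Nx$. Hence $\|K_Nx\|\le c\|x\|$ with $c$ independent of $N$.

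(2) Let $V^{(N)}$ be the compression of $V_\half$ to the functions on $[1,N]$, and put $L_Nf=\int_1^N\Delta(s)f(s)\,ds/s$. Then
\[
V^{(N)}+V^{(N)*}=L_N^*L_N,\qquad L_NL_N^*=\cF_N .
\]
Thus $\|\cF_N\|\le2\|V_\half\|$, and Theorem \ref{main} applies.

(3) Apply \eqref{Mats} to $X=L_N^*L_N$, taking for $P_j$ the multiplication by the indicator of $[1,N^{j/m}]$. Here $s_k(X)=s_k(\cF_N)\le s_k(\cF)$. The sum in \eqref{Mats} differs from $V^{(N)}$ by a block diagonal operator of norm at most $(\log N)/m$. Letting $m\to\infty$, we find that $\|V^{(N)}\|\le c\sum_ks_k(\cF)/k$ for all $N$. So $V_\half$ is bounded.
\end{proof}

\begin{remark}\label{LKrem}
For $m$-sectorial $B$, the inequality in (1) means that $\dom B^\half\subseteq\dom{\mathfrak b}$. Thus Theorem \ref{LK} says that, for such $B$, equality \eqref{kato} is equivalent to the boundedness of $\cF$ and $\cF_*$. The latter condition makes sense for every $m$-accretive operator, and it is always necessary. We shall see that it is also sufficient when a defect number is finite, but not in general.
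\end{remark}

\subsection{A finite defect number}

\begin{theorem}\label{unequal}
Let $B$ be $m$-accretive and $\half\le\gamma<1$.

{\rm(1)} If $n>n_*$, then $\dom B\not\subseteq\dom B^{*\half}$. Consequently $\dom B^\gamma\ne\dom B^{*\gamma}$ whenever $n\ne n_*$.

{\rm(2)} If $n<\infty$, then the following are equivalent:
\begin{enumerate}
\item[\rm(i)] $\dom B^\gamma\subseteq\dom B^{*\gamma}$;
\item[\rm(ii)] $\dom B\subseteq\dom B^{*\gamma}$;
\item[\rm(iii)] $\int_1^\infty t^{2\gamma-2}\,\tr\bigl(I-\Theta(t)^*\Theta(t)\bigr)\,dt<\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) The number $n_*$ is finite, and $\ran D_T$ contains orthonormal vectors $e_0,\dots,e_{n_*}$. For every $t$ their span contains a unit vector annihilated by $\Theta(t)$. Hence $\sum_j\|\Delta(t)e_j\|^2\ge1$, and $\int_1^\infty\|\Delta(t)e_j\|^2dt/t$ diverges for some $j$. By Proposition \ref{inter}(2), $\dom B\not\subseteq\dom B^{*\half}$. Since $\dom B\subseteq\dom B^\gamma$ and $\dom B^{*\gamma}\subseteq\dom B^{*\half}$, we get $\dom B^\gamma\not\subseteq\dom B^{*\gamma}$. If $n<n_*$, apply this to $B^*$.

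(2) The implication (i)$\Rightarrow$(ii) is trivial. Since $\ran D_T=\sD_T$, Proposition \ref{inter}(2) gives (ii)$\Rightarrow$(iii). Corollary \ref{scalar} gives (iii)$\Rightarrow$(i).
\end{proof}

\begin{corollary}
Let $\cA$ be a closed densely defined symmetric operator with unequal deficiency indices. Then no $m$-accretive extension $B$ of $i\cA$ satisfies \eqref{kato}.
\end{corollary}

\begin{proof}
The contraction $T$ maps $\ran(I+i\cA)$ isometrically onto $\ran(I-i\cA)$. So it is the orthogonal sum of this isometry and a contraction $K:\sN\to\sN_*$ between the two deficiency subspaces. The operator $K$ maps $\ker D_K$ isometrically onto $\ker D_{K^*}$. The common dimension $d$ of these kernels is finite, because one of the deficiency indices is finite. Hence $n=\dim\sN-d\ne\dim\sN_*-d=n_*$.
\end{proof}

Let $\theta\not\equiv0$ be holomorphic in the right half-plane, with $|\theta|\le1$ and with zeros $\lambda_k$. Its canonical factorization gives
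\begin{equation}\label{canon}
-\log|\theta(t)|=\sum_k\log\Bigl|\frac{t+\lambda_k}{t-\lambda_k}\Bigr|+\int_\dR\frac{t\,d\mu(y)}{t^2+y^2}+at,\qquad t>0 .
\end{equation}
Here $a\ge0$, and the measure $\mu\ge0$ accounts for the outer and the singular inner factors. We say that $\theta$ satisfies \emph{condition $(F_\gamma)$} if $\theta\not\equiv0$, $a=0$ and
\[
\sum_k\frac{\RE\lambda_k}{(1+|\lambda_k|)^{2-2\gamma}}+\int_\dR\frac{d\mu(y)}{(1+|y|)^{2-2\gamma}}<\infty .
\]
For $\gamma=\half$ this is Frostman's condition \cite{Frostman} at infinity, in the form given by Ahern and Clark \cite{AC}. The next lemma belongs to the same classical circle of ideas.

\begin{lemma}\label{Frl}
Let $\half\le\gamma<1$. Then $\int_1^\infty t^{2\gamma-2}(1-|\theta(t)|^2)\,dt<\infty$ if and only if $\theta$ satisfies $(F_\gamma)$. In this case $|\theta(t)|\to1$ as $t\to\infty$.
\end{lemma}

\begin{proof}
The integral diverges for $\theta\equiv0$, so let $\theta\not\equiv0$. Put
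\[
\rho(t)=\sum_k\frac{t\,\RE\lambda_k}{|t+\lambda_k|^2}+\int_\dR\frac{t\,d\mu(y)}{t^2+y^2}+at .
\]
We have $1-|t-\lambda_k|^2/|t+\lambda_k|^2=4t\,\RE\lambda_k/|t+\lambda_k|^2$. The inequalities $1-\prod x_j\le\sum(1-x_j)$ and $1-x\le-\log x$, valid on $[0,1]$, together with \eqref{canon} give
\[
1-|\theta(t)|^2\le4\rho(t),\qquad\rho(t)\le-\log|\theta(t)| .
\]
Since $|t+\lambda_k|^2\asymp t^2+|\lambda_k|^2$, the function $\rho$ is locally bounded. Moreover
\[
\int_1^\infty\frac{t^{2\gamma-1}\,dt}{t^2+r^2}\asymp(1+r)^{2\gamma-2},\qquad r\ge0 .
\]
So $(F_\gamma)$ is equivalent to $\int_1^\infty t^{2\gamma-2}\rho(t)\,dt<\infty$, and it implies the convergence of the integral in the statement.

Conversely, let that integral converge. Then $1-|\theta(t)|^2$ is integrable with respect to $dt/t$. It is also a Lipschitz function of $\log t$, because $|t\theta'(t)|\le\half$ by the Schwarz--Pick lemma. Hence $|\theta(t)|\to1$. Therefore $\rho(t)\le1-|\theta(t)|^2$ for large $t$, and $(F_\gamma)$ follows.
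\end{proof}

\begin{theorem}\label{finite}
Let $B$ be $m$-accretive with $n=n_*<\infty$, and let $\half\le\gamma<1$. If $\det\Theta$ satisfies $(F_\gamma)$, then $\dom B^\gamma=\dom B^{*\gamma}$. Otherwise neither of these domains contains the other.
\end{theorem}

\begin{proof}
The determinant $\theta=\det\Theta$ is taken in fixed orthonormal bases. In terms of the singular numbers of $\Theta(t)$ one sees that
\[
1-|\theta(t)|^2\le\tr\Delta(t)^2=\tr\Delta_*(t)^2\le n\,(1-|\theta(t)|^2).
\]
Apply Lemma \ref{Frl}, and Theorem \ref{unequal}(2) to both $B$ and $B^*$.
\end{proof}

\begin{remark}\label{model}
(1) The zeros of $\det\Theta$ are the eigenvalues of $B$ in the open right half-plane \cite[Section VI.4]{SF}. Every Blaschke product $\theta$ with zeros $\lambda_k\to\infty$ occurs: take for $T$ the corresponding compressed shift. The resulting $B$ has $n=n_*=1$ and compact resolvent, its eigenvalues are the $\lambda_k$, and the root vectors of $B$ and of $B^*$ are complete \cite{Nik}.

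For example, let $\half\le\gamma_0<1$ and $\lambda_k=k^{-p}2^{k(2-2\gamma_0)}+i2^k$. Then $\dom B^\gamma=\dom B^{*\gamma}$ exactly for $\gamma\le\gamma_0$ if $p=2$, and exactly for $\gamma<\gamma_0$ if $p=1$.

(2) A selfadjoint relative of Theorem \ref{finite} is due to Hassi, Kaltenb\"ack and de Snoo \cite{HKS}. If a symmetric operator with deficiency indices $(1,1)$ has a $Q$-function of the class $\mathbf N_1$, then all but one of its selfadjoint extensions generate the same triplet of Hilbert spaces.
\end{remark}

The same series determines which spectra force the equality of the domains, with no assumption on the defect numbers.

\begin{corollary}
Let $\RE\lambda_k>0$, $\lambda_k\to\infty$ and $\half\le\gamma<1$. Consider all $m$-accretive $B$ with compact resolvent whose eigenvalues, counted with algebraic multiplicity, are the $\lambda_k$, and for which the root vectors of $B$ and of $B^*$ are complete. All these operators satisfy $\dom B^\gamma=\dom B^{*\gamma}$ if and only if
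\[
\sum_k\frac{\RE\lambda_k}{(1+|\lambda_k|)^{2-2\gamma}}<\infty .
\]
\end{corollary}

\begin{proof}
Suppose that the series converges, and let $\theta$ be the Blaschke product with zeros $\lambda_k$. If $\sL$ is a finite sum of root subspaces and $S=T_t\uphar\sL$, then
\[
\tr(I-S^*S)\le-2\log|\det S|\le-2\log|\theta(t)| .
\]
By completeness and \eqref{CC}, $\tr\Delta(t)^2=\tr(I-T_t^*T_t)\le-2\log|\theta(t)|$. By Lemma \ref{Frl} this is at most $2(1-|\theta(t)|^2)$ for large $t$, and Corollary \ref{scalar} applies. The same argument works for $B^*$.

Suppose that the series diverges. Denote its terms by $p_k$, and put $q_k=\RE\lambda_k/(1+|\lambda_k|)^2$. Then $q_k\to0$ and $q_k/p_k\to0$. There is a subsequence along which $\sum q_k<\infty$ and $\sum p_k=\infty$. Indeed, if the full series $\sum q_k$ diverges, unite disjoint finite sets of indices, on the $j$-th of which $q_k/p_k\le2^{-j}$ and $2^{-j}\le\sum q_k\le2^{1-j}$. The operator of Remark \ref{model}(1) built on this subsequence violates the equality, by Theorem \ref{finite}. Add to it a diagonal operator with the remaining eigenvalues.
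\end{proof}

\section{Examples}

\subsection{Square roots of m-accretive operators}

We show that Theorem \ref{frost}(3) is optimal, even if the hypothesis is imposed on both $B$ and $B^*$. The building blocks come from Volterra convolution operators, which also show the sharpness of \eqref{Mats}; compare \cite[Chapter III]{GK}. The additional point is to keep the imaginary part bounded from below.

\begin{lemma}\label{block}
Let $\frac18\ge b_1\ge b_2\ge\dots>0$, $\sum b_k/k=\infty$, and $L>0$. For some $m$ there is an $m\times m$ matrix $G$ with $m$ distinct eigenvalues, all of modulus one and with positive real part, such that
\[
\RE G\ge0,\qquad s_k(\RE G)\le b_k\ \ (k\le m),\qquad\IM G\ge\tfrac12I,\qquad\|G\|\ge L .
\]
\end{lemma}

\begin{proof}
Fix an integer $J$. Put $\alpha_j=\half(b_{2^j}-b_{2^{j+1}})$ for $1\le j<J$, and $\alpha_J=\half b_{2^J}$. Define
\[
w_M(l)=\max\{1-l/M,0\},\qquad c_l=\sum_{j=1}^J\alpha_jw_{2^j}(l),\qquad l=1,2,\dots
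\]
The sequence $c_l$ is nonincreasing and finitely supported, and $0\le c_l\le b_l/2$. In $L^2(0,1)$ put $e_p(x)=e^{2\pi ipx}$, $\kappa=\sum_lc_le_l$, and
\[
(Nf)(x)=2\int_0^x\kappa(x-y)f(y)\,dy .
\]
Then $\RE N=\sum_lc_l(\cdot,e_l)e_l$, and $\IM N$ has the kernel $-i\,{\rm sign}(x-y)\kappa(x-y)$. For $q\in\dZ+\half$ we have $\int_0^1{\rm sign}(x-y)e_q(y)\,dy=e_q(x)/(\pi iq)$. Hence $\IM N$ is diagonal in the orthonormal basis $\{e_p:p\in\dZ+\half\}$, with eigenvalues
\[
h(p)=\frac1\pi\sum_{l\ge1}\frac{c_l}{l-p} .
\]

We claim that $\sum_{l\ge1}w_M(l)/(l-p)\ge-4$ for all $M$ and $p$. If $p>2M$, there are at most $M$ nonzero terms, each of modulus less than $1/M$. If $p\le2M$, pair each $l<p$ with $2p-l$. There are at most $2M$ pairs, each contributes at least $-2/M$, and the unpaired terms are nonnegative. This proves the claim. Since $\sum_j\alpha_j\le b_1/2$, it gives $\IM N\ge-b_1I$.

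On the other hand, $\sum_lw_M(l)/l\ge\log M-1$ and $\sum_jj\alpha_j=\half\sum_{j\le J}b_{2^j}$. Therefore
\[
\pi h(\tfrac12)\ge\frac{\log2}2\sum_{j=1}^Jb_{2^j}-b_1\to\infty\qquad(J\to\infty).
\]
Choose $J$ so that $\|N\|>L+2$.

Let $N_m$ be the compression of $N$ to the step functions on $m$ equal subintervals. It is a triangular matrix. Its diagonal entries are all equal to a number $\nu$ with $\RE\nu\ge0$ and $|\nu|\le\max|\kappa|/m$. Choose $m$ so that $|\nu|\le\frac18$ and $\|N_m\|\ge L+2$. Take distinct $\zeta_1,\dots,\zeta_m$ on the upper unit semicircle with $\RE\nu<\RE\zeta_j<\RE\nu+b_m/2$. Then $\IM\zeta_j\ge\frac34$.

The matrix $G=N_m+{\rm diag}(\zeta_j-\nu)$ has the eigenvalues $\zeta_j$, and $\|G\|\ge L$. Moreover
\[
0\le\RE G\le\RE N_m+\tfrac12b_mI,\qquad\IM G\ge\bigl(-\tfrac18+\tfrac34-\tfrac18\bigr)I .
\]
Since $s_k(\RE N_m)\le c_k\le b_k/2$, the proof is complete.
\end{proof}

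\begin{theorem}\label{sharp}
Let $\{a_k\}$ be a nonincreasing sequence with $a_k\to0$ and $\sum a_k/k=\infty$. There is an $m$-accretive operator $B$ with compact inverse such that $\cF$ and $\cF_*$ are compact,
\[
s_k(\cF)\le a_k,\quad s_k(\cF_*)\le a_k\quad\text{for all }k,\qquad\text{but}\qquad\dom B^{*\half}\subsetneq\dom B^\half .
\]
In particular, the criterion of Theorem {\rm\ref{LK}}, in the form given in Remark {\rm\ref{LKrem}}, is false for general $m$-accretive operators.
\end{theorem}

\begin{proof}
We first attach an accretive matrix to each $G$ of Lemma \ref{block}. This is a matrix version of the correspondence in \cite[Theorem 4.6]{Arl}. Write $G=Y^{-1}DY$ with $D$ diagonal and unitary, and put $S=Y^*D^\half Y$, where $D^\half$ is the principal square root. Then $\RE S>0$ and $S=S^*G$. So $B:=S^2=S^*GS$ is accretive and
\begin{equation}\label{BG}
B^\half=S,\qquad B^{*\half}=G^*B^\half,\qquad\|G^{-1}\|\le2 .
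\end{equation}
Multiplying $Y$ by a constant, we can make $\|B^{-1}\|$ as small as we like.

Every accretive matrix $B$ satisfies
\[
\int_0^\infty\|B^\half R_tg\|^2dt\le\frac\pi2\|g\|^2 .
\]
Indeed, the unitary dilation of $T$ \cite[Chapter I]{SF} reduces this to the scalar bound $\int_0^\infty|y|(t^2+y^2)^{-1}dt\le\pi/2$ for real $y$. Applying the inequality to $B^*$, we get
\[
(\cF e,e)=\int_1^\infty\|R_t^*\Gamma^*e\|^2dt\le\frac\pi2\|(\Gamma S^{-1})^*e\|^2 .
\]
Here $(\Gamma S^{-1})^*\Gamma S^{-1}=4S^{*-1}(\RE B)S^{-1}=4\RE G$. For $B^*$ the corresponding matrix is $4S^{-1}(\RE B)S^{*-1}=4G^{-1}(\RE G)G^{*-1}$. Hence
\begin{equation}\label{sing}
s_k(\cF)\le2\pi s_k(\RE G),\qquad s_k(\cF_*)\le8\pi s_k(\RE G).
\end{equation}

We may assume that $a_1\le1$. Choose matrices $G_j$ of sizes $m_j$ inductively, applying Lemma \ref{block} with $L=j$ and
\[
b_k=\frac{a_{m_1+\dots+m_{j-1}+k}}{8\pi}.
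\]
Let $B_j$ be the corresponding accretive matrices, with $\|B_j^{-1}\|\le1/j$. The operator $B=\bigoplus_jB_j$ is $m$-accretive and has a compact inverse. Its operators $\cF$ and $\cF_*$ are the orthogonal sums of those of the $B_j$. By \eqref{sing}, their eigenvalues can be listed in a sequence majorized term by term by $\{a_k\}$. This gives the bounds on the singular numbers.

By \eqref{BG}, $\|B_j^\half u\|\le2\|B_j^{*\half}u\|$ for all $j$, so $\dom B^{*\half}\subseteq\dom B^\half$. If these domains were equal, the operator $B^{*\half}B^{-\half}=\bigoplus_jG_j^*$ would be bounded. This is impossible, since $\|G_j\|\ge j$.
\end{proof}

\subsection{Fractional powers of m-sectorial operators}

A coercive $m$-sectorial operator has the form $B=A^\half(I+iG)A^\half$, where $A$ is positive definite and selfadjoint and $G$ is bounded and selfadjoint. It has semi-angle $\alpha$ if $\|G\|\le\tan\alpha$, and it has compact resolvent if and only if $A$ does \cite[Section VI.3]{Kato}. We use two known facts:
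\begin{itemize}
\item $\dom B^\delta=\dom B^{*\delta}=\dom A^\delta$ for $0<\delta<\half$ \cite[Theorem 3.1]{Kato1961};
\item adding a selfadjoint trace class operator to $G$ does not affect the validity of \eqref{kato} \cite[Corollary 3.2]{CK}.
\end{itemize}
The use of von Neumann's theorem on operator domains in the next proof follows Arlinski\u{\i} and Tretter \cite[Theorem 3.1]{AT}, who treated $\gamma=1$.

\begin{theorem}\label{trivial}
Let $\dim\sH=\infty$, and let $B_0=A^\half(I+iG_0)A^\half$ be a coercive $m$-sectorial operator with compact resolvent. There are selfadjoint operators $K$ of arbitrarily small trace norm such that $B=A^\half(I+i(G_0+K))A^\half$ satisfies
\begin{equation}\label{triv}
\dom B^\gamma\cap\dom B^{*\gamma}=\{0\}\qquad\text{for all }\gamma\in(\tfrac12,1].
\end{equation}
Consequently, for every $\alpha\in(0,\pi/2)$ there are $m$-sectorial operators with semi-angle $\alpha$ and property \eqref{triv}, both among those that satisfy \eqref{kato} and among those that do not.
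\end{theorem}

\begin{proof}
The operator $E=(\log(2I+A))^{-1}$ is compact, and $\cR=\ran E$ contains $\dom A^\beta$ for every $\beta>0$. The operator $X=(E^2+G_0E^2G_0)^\half$ is compact and injective, and $\ran X=\cR+G_0\cR$ \cite[Theorem 2.2]{FW}. Von Neumann's theorem \cite[Theorem 2.1]{AT}, applied to $X^{-1}$, gives a unitary $U$ with $\ran X\cap U\ran X=\{0\}$.

Put $K=UXDXU^*$, where $D$ is positive, injective and of small trace, and let $G=G_0+K$. If $x\in\cR$ and $Gx\in\cR$, then $Kx\in\ran X\cap U\ran X$. Since $K$ is injective, this forces $x=0$.

It suffices to prove \eqref{triv} for $\half<\gamma<1$. For $u\in\dom B$ and $v\in\dom A^\half$,
\[
|((I+iG)A^\half u,A^\half v)|=|(B^\gamma u,B^{*(1-\gamma)}v)|\le c\|B^\gamma u\|\,\|A^{1-\gamma}v\| .
\]
Hence $u$ lies in the domain of the closed operator $A^\beta(I+iG)A^\half$, and $\|A^\beta(I+iG)A^\half u\|\le c\|B^\gamma u\|$. Since $\dom B$ is a core of $B^\gamma$, this extends to all $u\in\dom B^\gamma$. The same holds for $B^*$ with $-G$ in place of $G$.

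Now let $u\in\dom B^\gamma\cap\dom B^{*\gamma}$ and $x=A^\half u$. Both vectors $(I\pm iG)x$ lie in $\dom A^\beta\subseteq\cR$. Therefore $x\in\cR$ and $Gx\in\cR$, so $u=0$.

For the last assertion, recall that $B$ satisfies \eqref{kato} if and only if $B_0$ does. First take $G_0=0$. Then take for $B_0$ an operator with semi-angle $\alpha/2$ and compact inverse which violates \eqref{kato}. Such an operator is provided by \cite[Theorem 5.6]{Arl}, with the operator $Q$ there chosen compact.
\end{proof}

\end{document}
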